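# Orthogonality preservers on real and complex JB\*-triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Tsai, Wang and Wong described the linear disjointness preservers between real or complex rectangular matrix spaces, and asked for extensions to $B(H,K)$ and to general JB\*-triples. We give both. Every bounded linear orthogonality preserver on a real or complex JB\*-triple $E$ is a weighted triple homomorphism if and only if $E$ has no rank-one quotient of dimension greater than one. We also describe the preservers when such quotients exist. On a JBW\*-triple, all additive orthogonality preservers are continuous if and only if there is no rank-one quotient at all.

## 1. Introduction

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$. A JB\*-triple over $\mathbb R$ is a closed real subtriple of a complex JB\*-triple. The basic example over either field is $B(H,K)$, for Hilbert spaces $H,K$, with $\{a,b,c\}=\frac12(ab^*c+cb^*a)$.

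Elements $a,b$ are *orthogonal*, written $a\perp b$, if $\{a,b,\cdot\}=0$. For operators this is disjointness: $a^*b=0$ and $ab^*=0$. A map $T$ is an *orthogonality preserver* if $a\perp b$ implies $Ta\perp Tb$. Neither injectivity nor surjectivity is assumed.

### Previous results

Li, Tsai, Wang and Wong [LTWW] proved that the linear orthogonality preservers $M_{m,n}(\mathbb K)\to M_{r,s}(\mathbb K)$, for $m,n\ge2$, are the maps
$$x\mapsto U\big((x\otimes\Lambda_1)\oplus(x^t\otimes\Lambda_2)\oplus0\big)W,$$
with $U,W$ unitary and $\Lambda_1,\Lambda_2$ positive diagonal. In their Section 5 they ask for extensions to real or complex $B(H,K)$ and to general JB\*-triples.

The strongest nonsurjective results known to me in infinite dimensions require the domain to be an algebra or to be commutative.

- Following Wolff [Wo], Burgos, Fernández-Polo, Garcés, Martínez Moreno and Peralta [B1, B2] described the bounded preservers from a complex C\*-algebra or JB\*-algebra into a JB\*-triple. See also [GP2], and [FHKX] for bimodules of measurable operators.
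- Commutative real C\*-algebras are treated in [GP1], and commutative JB\*-triples in [CP].

For surjections preserving orthogonality in both directions, [BGP] proves automatic continuity on certain weakly compact or atomic triples.

Ben Ali Essaleh and Peralta [EP] studied the analogous problem for derivations. They solved it for JB\*-algebras, for atomic JBW\*-triples without rank-one summands, and for JBW\*-triples on which linearity is assumed to be determined by Peirce 2-subspaces.

### New results

A nonzero JB\*-triple has *rank one* if it contains no two nonzero orthogonal elements. Hilbert spaces are examples. Call $E$ *admissible* if every rank-one quotient of $E$ has dimension one over $\mathbb K$. All complex JB\*-algebras are admissible, and so is $B(H,K)$ when $\dim H,\dim K\ge2$.

Let $\iota(t)=t$. Call $T:E\to F$ a *weighted triple homomorphism* if
$$Ta=\rho(\iota\otimes a)\qquad(a\in E)$$
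for some $c>0$ and some triple homomorphism $\rho:C_0((0,c],E)\to F$. Such maps preserve orthogonality. This formulation is borrowed from Winter and Zacharias's work on order zero maps [WZ].

**Theorem A.** *For a JB\*-triple $E$ over $\mathbb K$, the following are equivalent.*

1. *$E$ is admissible.*
2. *Let $R:E^3\to X$ be a bounded map into a Banach space, linear and symmetric in the outer variables and conjugate-linear in the middle one. If $R(a,b,c)=0$ whenever $a\perp b$, then $R(a,b,c)=S\{a,b,c\}$ for a bounded linear $S:E\to X$.*
3. *Every bounded linear orthogonality preserver $T$ from $E$ into a JB\*-triple $F$ over $\mathbb K$ is a weighted triple homomorphism.*
4. *Statement 3 holds for $F=\mathbb K$.*

*In 3 one also has $T=h\pi$. Here $\pi$ is a triple homomorphism from $E$ into a closed subtriple $G\subseteq F^{**}$, and $h$ is a bounded operator on $G$ with*
$$h\{x,y,z\}=\{hx,y,z\}=\{x,hy,z\}.\tag{1}$$

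For arbitrary $E$, Proposition 3.4 splits $E^{**}$ as $M'\oplus M''$, where $M''$ embeds in a product of rank-one triples.

**Theorem B.** *Let $E,F$ be any JB\*-triples over $\mathbb K$. A bounded linear $T:E\to F$ preserves orthogonality if and only if $T^{**}|_{M'}$ is a weighted triple homomorphism and $T^{**}(I)\perp T^{**}(J)$ for every decomposition $E^{**}=I\oplus J$ into orthogonal ideals.*

**Theorem C.** *A real or complex JBW\*-triple $M$ has no rank-one quotient if and only if every additive orthogonality preserver from $M$ into a real JB\*-triple is continuous. In that case every such map is a real-linear weighted triple homomorphism.*

**Corollary D.** *Let $H,K,H',K'$ be Hilbert spaces over $\mathbb K$ with $\dim H,\dim K\ge2$. Every additive orthogonality preserver $T:B(H,K)\to B(H',K')$ is a real-linear weighted triple homomorphism. If $T$ is $\mathbb K$-linear and weak\* continuous, then*
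$$Tx=U\big((x\otimes\Lambda_1)\oplus(x^t\otimes\Lambda_2)\big)W^*,$$
*where $U,W$ are isometries and $\Lambda_1,\Lambda_2$ are bounded injective positive operators on possibly zero Hilbert spaces.*

The theorem of [LTWW] is the finite-dimensional linear case.

**Corollary E.** *Let $E$ be admissible, and let $D:E\to E$ be bounded and linear with $\{Da,b,c\}+\{a,Db,c\}=0$ whenever $a\perp b$. Then $D$ is the sum of a triple derivation and an operator satisfying (1).*

Thus Conjecture 1.3 of [EP], which fails in rank one, holds for every admissible triple.

The main work is the implication 1 ⇒ 2 in Theorem A. Its proof uses copies of the real symmetric $2\times2$ matrices, and does not use the classification of JBW\*-triples.

## 2. Preliminaries

Facts (P1)–(P4) are standard. See [Ch, HS], and [IKR, MP] for the real case. Put
$$L(a,b)x=\{a,b,x\},\qquad Q(a)x=\{a,x,a\},\qquad\delta(a,b)=L(a,b)-L(b,a).$$
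Powers $x^3,x^5,\dots$ are triple powers.

**(P1)** The Jordan identity is
$$L(a,b)\{x,y,z\}=\{L(a,b)x,y,z\}-\{x,L(b,a)y,z\}+\{x,y,L(a,b)z\}.$$
One has $\|\{a,b,c\}\|\le\|a\|\|b\|\|c\|$. Triple homomorphisms are contractive with closed range. Quotients by closed ideals are JB\*-triples. Each $\exp\delta(a,b)$ is an isometric automorphism.

**(P2)** Orthogonality is symmetric, and $a\perp b$ is equivalent to $\{a,a,b\}=0$. It implies $\|a+b\|=\max(\|a\|,\|b\|)$. The set $a^\perp$ is a subtriple. The closed real subtriple generated by $a$ is $C_0(\Omega,\mathbb R)$ for some $\Omega\subseteq(0,\|a\|]$, with $a$ corresponding to $\iota$.

**(P3)** For a tripotent $e=e^3$, the Peirce space $E_j(e)$ is the $j/2$-eigenspace of $L(e,e)$, with projection $P_j(e)$. We have $E=E_2(e)\oplus E_1(e)\oplus E_0(e)$ and
$$\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e),\qquad E_2(e)\perp E_0(e)=e^\perp .$$
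In particular $\{E,E,e\}\subseteq E_2(e)\oplus E_1(e)$. The map $\sigma_e=1-2P_1(e)$ is an automorphism. We call $e$ *complete* if $E_0(e)=0$.

The map $Q(e)$ is an involutive real-linear automorphism of $E_2(e)$. Write $A(e)$ and $A^-(e)$ for its $+1$ and $-1$ eigenspaces. Then $A(e)$ is a JB-algebra with unit $e$, and its projections are the tripotents $p\le e$.

For tripotents $p\perp q$ the Peirce projections commute. With $E(p,q)=E_1(p)\cap E_1(q)$, we have
$$E_1(p)=E(p,q)\oplus\big(E_1(p)\cap E_0(q)\big),\qquad E_2(p+q)=E_2(p)\oplus E(p,q)\oplus E_2(q).$$
For $z\in E(p,q)$ write $\bar z=Q(p+q)z=2\{p,z,q\}$.

**(P4)** The bidual $E^{**}$ is a JBW\*-triple. In a JBW\*-triple the product is separately weak\* continuous, complete tripotents exist, and orthogonal families of tripotents are weak\* summable.

Each element $x$ has a bounded Borel functional calculus $f\mapsto f(x)$ in the weak\* closed real subtriple it generates. This calculus takes bounded pointwise limits of sequences to weak\* limits. The function $1$ on $(0,\infty)$ gives the range tripotent $r(x)$, and $x\in A(r(x))$. Within the same subtriple, $x$ is a norm limit of *simple* elements: finite sums $\sum\lambda_ie_i$ with $\lambda_i>0$ and $e_i$ orthogonal tripotents.

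**(P5)** Every bounded operator $E\to E^*$ is weakly compact [CIL]. Consequently every bounded real-multilinear form on $E$ has a unique separately weak\* continuous extension to $E^{**}$ [BV]. For real $E$ one first complexifies.

**(P6)** A bounded bilinear form $V$ on $C_0(\Omega,\mathbb R)$ that vanishes on disjoint pairs satisfies $V(fg,k)=V(f,gk)$. This is the commutative case of Goldstein's theorem [Go].

**Lemma 2.1.** *Let $V$ be a bounded, separately weak\* continuous, real-bilinear form on $E^{**}$. If $V$ vanishes on orthogonal pairs in $E$, then it vanishes on orthogonal pairs in $E^{**}$.*

*Proof.* By (P2) and (P6), $V(x^5,x)=V(x^3,x^3)$ on $E$. Real polarization and separate continuity extend this identity to $E^{**}$. For $a\perp b$ in $E^{**}$, substitute $x=a^{1/5}+tb$. The coefficient of $t$ gives $V(a,b)=0$. ∎

## 3. Splitting off the rank-one part

Let $M$ be a JBW\*-triple over $\mathbb K$. As in the theory of grids [Ne], a *trangle* $(p,v,q)$ is the image of $(E_{11},E_{12}+E_{21},E_{22})$ under a real triple homomorphism $\mathrm{Sym}_2(\mathbb R)\to M$. We then say that $p$ is *linked* (to $q$). In a trangle,
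$$p\perp q,\qquad v\in M(p,q),\qquad \bar v=v,\qquad Q(v)p=q,\qquad Q(v)q=p.$$

The sum of a family of mutually orthogonal trangles is a trangle. A homomorphism into a rank-one triple kills one of $p,q$, hence both. So it kills every linked tripotent.

**Lemma 3.1.** *If $p\perp q$ are tripotents and $M(p,q)\ne0$, then some nonzero $p'\le p$ is linked to $q'$ or $-q'$ for some $q'\le q$.*

*Proof.* Choose $0\ne z\in M(p,q)$ with $\bar z=\pm z$. Replacing $q$ by $-q$ if necessary, assume $\bar z=z$. Then $v=r(z)$ lies in $M(p,q)\cap A(p+q)$.

By the Shirshov–Cohn theorem, the unital JB-subalgebra of $A(p+q)$ generated by $p$ and $v$ can be realized by self-adjoint operators. There $v=w+w^*$, where $w=pvq$ is a nonzero partial isometry. Take $p'=ww^*=Q(v)q$ and $q'=w^*w=Q(v)p$. ∎

**Lemma 3.2.** *For a trangle $(p,v,q)$ put $X=2L(v,q)$ and $Y=2L(q,v)$.*

(a) *If $y\in M_1(p)\cap M_0(q)$, then $Yy\in M_0(p)\cap M_1(q)$ and $XYy=y$.*

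(b) *If $y\in M_2(p)$, then $Yy\in M(p,q)$, $Y^2y\in M_2(q)$, $XYy=2y$ and $X^2Y^2y=4y$.*

*Proof.* The memberships follow from the Peirce rules. The tripotents $(p+q\pm v)/2$ are orthogonal, so $L(v,v)=L(p,p)+L(q,q)$. The Jordan identity gives
$$[X,Y]=2L(v,v)-4L(q,q)=2L(p,p)-2L(q,q).$$
In both cases $Xy=0$, which gives the formulas for $XYy$. In (b) we have $[X,Y]Yy=0$. Hence $XY^2y=2Yy$ and $X^2Y^2y=4y$. ∎

**Lemma 3.3.** *If a real JB\*-triple $Z$ has a complete tripotent $u\neq0$ with $A(u)=\mathbb Ru$, then $Z$ has rank one.*

*Proof.* We may assume $\dim_{\mathbb R}Z\ge2$, so that $Z\setminus\{0\}$ is connected. Let $\mathcal O$ be the set of positive multiples of all tripotents with the stated properties.

For $y\in A^-(u)$ we have $\delta(y,u)u=2y$, and for $y\in Z_1(u)$ we have $\delta(y,u)u=y/2$. So the map $(s,y)\mapsto s\exp(\delta(y,u))u$ on $\mathbb R\times(A^-(u)\oplus Z_1(u))$ has invertible derivative at $(1,0)$. Thus $\mathcal O$ is open.

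The projections onto $Z_0(w)$ and $A(w)$ depend norm continuously on the tripotent $w$. Their ranks $0$ and $1$ therefore persist under limits, and $\mathcal O$ is closed in $Z\setminus\{0\}$. Hence every nonzero element is a multiple of a complete tripotent. ∎

**Proposition 3.4.** *There is a decomposition $M=M'\oplus M''$ into orthogonal weak\* closed ideals with the following properties.*

(a) *Every tripotent of $M'$ is the sum of an orthogonal family of linked tripotents.*

(b) *The homomorphisms of $M''$ onto rank-one JB\*-triples separate its points.*

(c) *If $a\perp b$ in $M''$, then $M=I\oplus J$ for orthogonal ideals with $a\in I$ and $b\in J$.*

(d) *If $M=E^{**}$ with $E$ admissible, then $M''\cong C(\Omega,\mathbb K)$ for a totally disconnected compact space $\Omega$, possibly empty.*

*Proof.* Call a tripotent *isolated* if it dominates no nonzero linked tripotent.

Let $p$ be isolated. By Lemma 3.1, $M(p,q)=0$ for every tripotent $q\perp p$. So $I_p=M_2(p)\oplus M_1(p)$ is orthogonal to every such $q$, and therefore to $M_0(p)$. It follows that $I_p=M_0(p)^\perp$ and that $M=I_p\oplus M_0(p)$ is a decomposition into orthogonal ideals. Let $\Pi_p$ be the contractive projection onto $I_p$.

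Fix an isolated $u$. Every $p\le u$ is isolated, and is central in $A(u)$ because $M(p,u-p)=0$. Thus $A(u)=C(\Omega,\mathbb R)$ with $\Omega$ totally disconnected.

For $t\in\Omega$, let $N_t$ be the norm closure of the directed union of the ideals $M_0(p)$ with $p\le u$ and $p(t)=1$. It contains $M_0(u)$ and all functions in $A(u)$ vanishing at $t$. By Lemma 3.3, $M/N_t$ is zero or has rank one.

We claim that $\bigcap_tN_t=M_0(u)$. Take $x$ in the intersection and $\varepsilon>0$. Each $t$ has a clopen neighbourhood $p$ with $\|\Pi_px\|<\varepsilon$, and this inequality passes to smaller projections. By compactness there is a finite orthogonal decomposition $u=\sum p_i$ with $\|\Pi_{p_i}x\|<\varepsilon$. The sum $\Pi_ux=\sum\Pi_{p_i}x$ is orthogonal, so $\|\Pi_ux\|<\varepsilon$. This proves the claim.

Now choose a maximal orthogonal family $(u_i)$ of nonzero isolated tripotents, with sum $e$. Put
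$$M'=M_0(e)=\bigcap_iM_0(u_i),\qquad M''=M_2(e)\oplus M_1(e).$$
The space $M''$ is the range of $L(e,e)=\sum L(u_i,u_i)$, so it lies in the weak\* closed span of the $I_{u_i}$. Hence $M''\perp M'$, and both are ideals.

By maximality $M'$ has no nonzero isolated tripotent, so Zorn's lemma gives (a). The quotient maps constructed above for all the $u_i$ have common kernel $M'$, which gives (b). By (b), every tripotent of $M''$ is isolated. So (c) holds with $I=I_{r(a)}$ and $J=M_0(r(a))$.

For (d), the image of $E$ in each quotient from (b) has dimension at most one. It therefore satisfies
$$\{\{a,b,x\},y,z\}=\{a,b,\{x,y,z\}\},$$
and also $\{a,b,c\}=\{b,a,c\}$ if $\mathbb K=\mathbb R$. By (b) and weak\* density, $M''$ satisfies the same identities.

The first identity, with $a=b=x=y=e$, forces $M_1(e)=0$. In the real case the second gives $M''=A(e)$. In the complex case $M''=A(e)+iA(e)$. Since $e$ is isolated, $A(e)=C(\Omega,\mathbb R)$. ∎

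Call $M$ *regular* if $M''$ has the form in (d).

## 4. Orthogonal forms

In this section a *form* is a bounded, separately weak\* continuous, real-multilinear scalar function on a JBW\*-triple $M$. A form $\Phi(x_1,\dots,x_k;y)$ is *orthogonal* if it vanishes whenever some $x_i\perp y$. For $D=\sum L(a_i,b_i)$ write $D^*=\sum L(b_i,a_i)$.

**Lemma 4.1.** *If $V$ is an orthogonal bilinear form and $x\perp y$, then $V(Dx,y)=V(x,D^*y)$.*

*Proof.* By (P4) we may assume that $x=p$ and $y=q$ are tripotents. Let $z$ and $w$ be the $M(p,q)$-components of $Dp$ and $D^*q$. By (P3), $Dp-z\perp q$ and $D^*q-w\perp p$. So we must show that $V(z,q)=V(p,w)$.

Applying $D$ to $\{p,q,q\}=0$ gives $z/2-\{p,w,q\}=0$. Hence $\delta=2\delta(w,q)$ satisfies $\delta p=-z$ and $\delta q=w$. Now differentiate $V(e^{t\delta}p,e^{t\delta}q)=0$ at $t=0$. ∎

Consequently, if $\Phi$ is orthogonal, then so is
$$(D\cdot\Phi)(x_1,\dots,x_k;y)=\sum_i\Phi(x_1,\dots,Dx_i,\dots,x_k;y)-\Phi(x_1,\dots,x_k;D^*y).\tag{2}$$

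Let $x=\sum\lambda_ie_i$ be simple. Then $x=ge$, where $e=\sum e_i$, $g=\exp D$ and $D=D^*=\sum(\log\lambda_i)L(e_i,e_i)$. Exponentiating the Jordan identity gives $g\{a,b,c\}=\{ga,g^{-1}b,gc\}$. Exponentiating (2) on the Banach space of orthogonal forms shows that
$$\Phi^g(x_1,\dots,x_k;y)=\Phi(gx_1,\dots,gx_k;g^{-1}y)\quad\text{is orthogonal.}\tag{3}$$

**Lemma 4.2.** *Let $\Phi(x_1,x_2;y)$ be orthogonal and let $(p,v,q)$ be a trangle. For every $y\in M$ there is $y'\in M_2(q)$ with*
$$\Phi(p,p;y)=\Phi(p,p;P_2(p)y)=\Phi(v,v;y').$$

*Proof.* If $y_0\perp p$, Lemma 4.1 gives $\Phi(p,p;D^*y_0)=\Phi(Dp,p;y_0)=0$. The span of such elements $D^*y_0$ contains $M_1(p)$: use $y=2L(y,q)q$ on $M(p,q)$, and Lemma 3.2(a) on $M_1(p)\cap M_0(q)$. This proves the first equality.

Let $y\in M_2(p)$. By Lemma 3.2(b), $y=X^2y_0$ with $y_0\in M_2(q)$. Note that $Y^*=X$ and $Yp=v$. Expanding $(Y\cdot Y\cdot\Phi)(p,p;y_0)=0$ gives
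$$2\Phi(v,v;y_0)-2\Phi(v,p;Xy_0)-2\Phi(p,v;Xy_0)+\Phi(p,p;y)=0.$$
By Lemma 4.1, both $\Phi(v,p;Xy_0)$ and $\Phi(p,v;Xy_0)$ equal $\Phi(v,v;y_0)$. Take $y'=2y_0$. ∎

**Proposition 4.3.** *Suppose $M=M'$. For every orthogonal bilinear form $V$, the form*
$$C_V(a,x;b,y)=V(\{a,b,x\},y)+V(\{a,y,x\},b)-V(x,\{b,a,y\})-V(a,\{b,x,y\})$$
*vanishes identically.*

*Proof.* The form $C=C_V$ is symmetric in $a,x$ and in $b,y$. By Lemma 4.1 it vanishes if one of $a,x$ is orthogonal to one of $b,y$. For $V^t(x,y)=V(y,x)$ we have
$$C_{V^t}(b,y;a,x)=-C_V(a,x;b,y).\tag{4}$$
For a tripotent $p$ and $w\in M_2(p)$, put
$$\theta_V^p(w)=V(Q(p)w,p)-V(p,w).$$

*Step 1. If $p\perp q$ are tripotents and $z\in M(p,q)$, then*
$$C(p,q;z,z)=\theta^q_V(Q(z)p)=\theta^p_V(Q(z)q).\tag{5}$$
By definition,
$$C(p,q;z,z)=V(\bar z,z)-V(q,Q(z)p)-V(p,Q(z)q).$$
Let $D=2L(q,z)$. Then $Dp=\bar z$, $D^*q=z$ and $(D^*)^2q=2Q(z)q$. Applying $L(p,z)$ to $\{q,z,q\}=0$ gives $\{\bar z,z,q\}=Q(q)Q(z)p$, so $D^2p=2Q(q)Q(z)p$.

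The equation $(D\cdot D\cdot V)(p,q)=0$ now reads
$$V(\bar z,z)=V(Q(q)Q(z)p,q)+V(p,Q(z)q).$$
This proves the first equality in (5). The second follows by exchanging $p$ and $q$.

*Step 2. If $(p,v,q)$ is a trangle, then $\theta_V^p=0$.*

If $w=\sum\lambda_ip_i$ with $\lambda_i$ real and $p=\sum p_i$ orthogonal, then $V(w,p)=\sum\lambda_iV(p_i,p_i)=V(p,w)$. So $\theta^p_V$ vanishes on $A(p)$.

Let $w\in A^-(p)$. By Lemma 3.2(b), $w=\{v,q,z\}$ for some $z\in M(p,q)$. Put $w'=\{v,p,z\}\in M_2(q)$. Polarizing (5) gives $\theta^p_V(w)=\theta_V^q(w')$ for *every* orthogonal $V$.

The derivation $\delta=\frac12\delta(w,p)$ satisfies $\delta p=w$ and vanishes on $M_2(q)$. For the orthogonal forms $V_s=V(e^{s\delta}\cdot,e^{s\delta}\cdot)$ we obtain
$$\frac d{ds}V_s(p,p)=-\theta^p_{V_s}(w)=-\theta^q_{V_s}(w')=-\theta^q_V(w').$$
Thus the bounded function $s\mapsto V_s(p,p)$ has constant derivative. That derivative is zero, so $\theta_V^p(w)=0$.

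*Step 3. $C(a,x;b,y)=0$ if $a\perp x$ or $b\perp y$.*

Let $p$ be linked and let $q\perp p$ be any tripotent. The value $C(p,q;b,y)$ depends only on the $M(p,q)$-components of $b$ and $y$. It vanishes by Steps 1 and 2 and polarization. Proposition 3.4(a) extends this to all pairs of orthogonal tripotents, and (P4) extends it to all $a\perp x$. The other case follows from (4).

*Step 4. Conclusion.*

Let $(p,v,q)$ be a trangle. Applying Lemma 4.2 first in $b$ and then in $y$ gives
$$C(p,p;b,y)=C(v,v;P_2(p)b,y')$$
with $y'\in M_2(q)$. This is zero by Step 3. Together with Step 3 and Proposition 3.4(a), it gives $C(e,e;\cdot,\cdot)=0$ for every tripotent $e$.

For $g$ as in (3),
$$C_{V^g}(a,x;b,y)=C_V(ga,gx;g^{-1}b,g^{-1}y).$$
Applying the preceding conclusion to $V^g$ gives $C_V(x,x;\cdot,\cdot)=0$ for every simple $x$. Density and polarization finish the proof. ∎

Let $\mathcal R$ be the space of forms $R(a,b,c)$ that are symmetric in $a,c$ and vanish when $a\perp b$.

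**Proposition 4.4.** *If $M=M'$ and $R\in\mathcal R$, then*
$$R(a,b,\{x,y,z\})=R(\{a,b,x\},y,z)-R(x,\{b,a,y\},z)+R(x,y,\{a,b,z\}).\tag{6}$$

*Proof.* Let $J(a,x,z;b,y)$ be the left side minus the right side. It is symmetric in $x,z$. Proposition 4.3, applied to $V=R(\cdot,\cdot,z)$, gives
$$J(a,x,z;b,y)+J(x,a,z;y,b)=-C_V(a,x;b,y)=0.$$
Hence $J(a,x,z;b,y)=-J(x,z,a;y,b)$. Applying this three times shows that $J$ is antisymmetric in $b,y$. It is therefore symmetric in $a,x,z$.

Clearly $J=0$ if $a\perp b$. So $J$ vanishes whenever one of $a,x,z$ is orthogonal to one of $b,y$.

Write a tripotent $e$ as an orthogonal sum $\sum p_i$ of linked tripotents. We check that every $J(p_i,p_j,p_k;b,y)$ is zero.

- If $i,j,k$ are distinct, this holds because $M=M_0(p_i)+M_0(p_j)+M_0(p_k)$.
- If $i=j\ne k$, Lemma 4.2 lets us replace $y$ by $P_2(p_i)y$, which is orthogonal to $p_k$.
- If $i=j=k$, Lemma 4.2 gives $J(p_i,p_i,p_i;b,y)=J(v,v,p_i;b,y')$ with $y'\perp p_i$.

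Thus $J(e,e,e;\cdot,\cdot)=0$. Apply this to $R(g\cdot,g^{-1}\cdot,g\cdot)$, which lies in $\mathcal R$ by (3). We get $J(x,x,x;\cdot,\cdot)=0$ for every simple $x$. Density and polarization give $J=0$. ∎

**Theorem 4.5.** *Let $M$ be regular, let $e$ be a complete tripotent, and let $R\in\mathcal R$. Then*
$$R(a,b,c)=S\{a,b,c\},\qquad\text{where } S(x)=R(e,e,L(e,e)^{-1}x).$$

*Proof.* By orthogonality, $R$ is the sum of its restrictions to $M'$ and $M''$. It suffices to find a factorization on each summand, since the formula for $S$ is then forced.

On $M''=C(\Omega,\mathbb K)$ we treat $R$ as follows. If $\mathbb K=\mathbb R$, then $R(a,b,c)=R(abc,1,1)$ for locally constant functions, hence for all functions. If $\mathbb K=\mathbb C$, we include in the definition of $\mathcal R$ for this theorem that $R$ is linear in the outer variables and conjugate-linear in the middle one. The same argument then gives $R(a,b,c)=R(a\bar bc,1,1)$.

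Now suppose $M=M'$. Define $S$ as stated, and put $R_0=R-S\{\cdot,\cdot,\cdot\}\in\mathcal R$. Then $R_0(e,e,\cdot)=0$. For $x\in M_i(e)$, $y\in M_j(e)$ and $z\in M_k(e)$, identity (6) with $a=b=e$ gives
$$(i-j+k)R_0(x,y,z)=0.$$
Since $i,j,k\in\{1,2\}$, only the component $(i,j,k)=(1,2,1)$ of $R_0$ can be nonzero.

Let $x\in M_1(e)$ and $u=r(x)\in M_1(e)$. Then $R_0(u,u,\cdot)=0$. For $y\in M_j(u)$, identity (6) with $a=b=u$ gives $(4-j)R_0(x,y,x)=0$. Hence $R_0(x,\cdot,x)=0$, and polarization gives $R_0=0$. ∎

## 5. The structure of preservers

**Proposition 5.1.** *Let $M,N$ be JBW\*-triples over $\mathbb K$, with $M$ regular. Let $T:M\to N$ be a weak\* continuous, contractive, linear orthogonality preserver.*

(a) *For each Borel set $B\subseteq(0,1]$ there is a triple homomorphism $\pi_B:M\to N$ with $\pi_Be=\chi_B(Te)$ for all tripotents $e$. For disjoint $B,B'$, the ranges of $\pi_B$ and $\pi_{B'}$ are orthogonal and $\pi_{B\cup B'}=\pi_B+\pi_{B'}$.*

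(b) *Let $\mathcal S$ be the uniform closure of the Borel step functions $(0,1]\to M$. There is a triple homomorphism $\rho:\mathcal S\to N$ with $\rho(\chi_B\otimes a)=\pi_Ba$ and $\rho(\iota\otimes a)=Ta$.*

(c) *With $\pi=\pi_{(0,1]}$ we have $T=h\pi$, where $h$ is a contraction on $\rho(\mathcal S)$ satisfying (1).*

*Proof.* For a bounded real Borel function $f$ on $(0,1]$, we seek a bounded linear $T_f:M\to N$ with $T_fe=f(Te)$ for all tripotents $e$. Evaluating on simple elements shows that such maps, when they exist, are unique and satisfy
$$\|T_f\|\le\|f\|_\infty,\qquad a\perp b\ \Rightarrow\ T_fa\perp T_gb .$$

We have $T_\iota=T$. Suppose $T_f$ exists and is weak\* continuous. Apply Theorem 4.5 to $\varphi\{Ta,T_fb,Tc\}$ for each $\varphi\in N_*$. The explicit formula there gives a weak\* continuous linear $S:M\to N$ with $\{Ta,T_fb,Tc\}=S\{a,b,c\}$. Evaluating at tripotents shows that $S=T_{\iota^2f}$.

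So $T_f$ exists and is weak\* continuous for every odd polynomial $f$. For odd polynomials $f,g,k$, the same argument gives
$$\{T_fa,T_gb,T_kc\}+\{T_ka,T_gb,T_fc\}=2T_{fgk}\{a,b,c\}.\tag{7}$$

Suppose $f_n\to f$ boundedly and pointwise, and each $T_{f_n}$ exists. Then $T_{f_n}x$ converges weak\* for simple $x$, and hence for all $x$ by the norm bound. The limit defines $T_f$. Thus $T_f$ exists for all bounded Borel $f$. Taking limits in one function at a time extends (7) to all bounded Borel $f,g,k$.

Put $\pi_B=T_{\chi_B}$. By (7) it is a triple homomorphism, and it is additive in $B$. For disjoint $B,B'$ and a tripotent $e$, take $f=g=\chi_B$, $k=\chi_{B'}$ and $a=b=e$ in (7). Since $\pi_{B'}e\perp\pi_Be$, we get
$$\{\pi_Be,\pi_Be,\pi_{B'}c\}=0\qquad(c\in M).$$
This proves (a).

By (a), the formula $\rho(\sum\chi_{B_i}\otimes a_i)=\sum\pi_{B_i}a_i$ defines a contractive triple homomorphism on step functions. It extends to $\mathcal S$, and $\rho(f\otimes a)=T_fa$. This proves (b).

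Orthogonality gives $\|\rho(f\xi)\|\le\|f\|_\infty\|\rho(\xi)\|$, first for step functions and then by continuity. So $h\rho(\xi)=\rho(\iota\xi)$ is well defined, and (c) follows. ∎

**Proof of Theorem A.**

*1 ⇒ 2.* By Proposition 3.4(d), $E^{**}$ is regular. For $\varphi\in X^*$, extend $\varphi\circ R$ to $E^{**}$ by (P5). Symmetry and linearity properties pass to the extension, so it lies in $\mathcal R$ by Lemma 2.1. Theorem 4.5 gives a linear functional $S_\varphi$ with $\varphi R(a,b,c)=S_\varphi\{a,b,c\}$.

Define $S(x)=R(x^{1/3},x^{1/3},x^{1/3})$ for $x\in E$. Then $\varphi\circ S=S_\varphi|_E$ for every $\varphi$. So $S$ is linear, $\|S\|\le\|R\|$, and $R=S\{\cdot,\cdot,\cdot\}$.

*1 ⇒ 3.* After rescaling, assume $\|T\|\le1$. Apply Lemma 2.1 to $\varphi\{T^{**}a,T^{**}b,w\}$ for $\varphi\in F^*$ and $w\in F^{**}$. This shows that $T^{**}$ preserves orthogonality. Proposition 5.1 now gives $\rho$, $\pi$ and $h$.

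For odd $k$ and $a\in E$ we have $\rho(\iota^k\otimes a^k)=(Ta)^k\in F$. The elements $\iota^k\otimes a^k$ span a dense subspace of $C_0((0,1],E)$. Hence $\rho$ maps this triple into $F$.

*3 ⇒ 4* is trivial.

*2 ⇒ 1 and 4 ⇒ 1.* Suppose $\kappa:E\to Z$ is a rank-one quotient with $\dim Z\ge2$, and take $0\ne\varphi\in Z^*$. Then $T=\varphi\kappa$ preserves orthogonality. Under either hypothesis there is a bounded linear functional $S$ with $|Tx|^2Tx=S(x^3)$. Under 4, take $S=\rho(\iota^3\otimes\cdot)$.

Every element of $\ker\kappa$ is a cube in $\ker\kappa$, so $S$ descends to $Z$. By (P2), $z^3=\|z\|^2z$ in $Z$. Thus
$$|\varphi(z)|^2\varphi(z)=\|z\|^2S(z).$$
It follows that $S=c\varphi$ with $c\ne0$, and that $|\varphi(z)|^2=c\|z\|^2$ off $\ker\varphi$. By continuity this also holds on $\ker\varphi\ne0$, a contradiction. ∎

**Proof of Theorem B.** If $T$ preserves orthogonality, then so does $T^{**}$, as above. This gives the condition on ideals, and Proposition 5.1 applies to a multiple of $T^{**}|_{M'}$.

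Conversely, let $a\perp b$, and write $a=a'+a''$ and $b=b'+b''$. The first condition gives $T^{**}a'\perp T^{**}b'$. The second condition, with Proposition 3.4(c), handles the other three pairs. ∎

**Proof of Corollary E.** Theorem A gives a bounded linear $S$ on $E$ with
$$\{Da,b,c\}+\{a,Db,c\}+\{a,b,Dc\}=S\{a,b,c\}.\tag{8}$$
Put $\gamma=(S-D)/2$. Extend all three operators, and identity (8), to $M=E^{**}$.

For a tripotent $e$, let $De=d_2+d_1+d_0$ be the Peirce decomposition. Take $a=e$ and $b=c=r(d_0)$ in (8), and apply $P_0(e)$. This gives $d_0=0$. Taking $a=b=c=e$ then gives
$$\gamma e=\tfrac12(d_2+Q(e)d_2)\in A(e).$$

Fix $\lambda>\|\gamma\|$ and put $T=(\gamma+\lambda)/(2\lambda)$. For each tripotent $e$, the element $Te$ is positive and invertible in $A(e)$. So $T$ preserves orthogonality and $r(Te)=e$.

In Proposition 5.1 we therefore have $\pi=\mathrm{id}$ and $T=h$. Hence $\gamma$ satisfies (1). Since $S-3\gamma=D-\gamma$, identity (8) shows that $D-\gamma$ is a derivation. ∎

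## 6. Additive preservers

**Lemma 6.1.** *If $M=M'$, then some complete tripotent is an orthogonal sum of three linked tripotents, possibly zero.*

*Proof.* Sum a maximal orthogonal family of trangles to obtain a trangle $(p_1,v,p_2)$, and put $e=p_1+p_2$. By Lemma 3.1 and maximality,
$$M(a,b)=0\quad\text{for orthogonal tripotents }a,b\in M_0(e).\tag{9}$$
Let $u$ be complete in $M_0(e)$, so that $f=e+u$ is complete in $M$. We show that $u$ is linked.

Take a maximal orthogonal family of nonzero trangles $(s_i,v_i,\pm t_i)$ with $s_i\le u$ and $t_i\le e$. Put $s=\sum s_i$ and $t=\sum t_i$. Then $s$ is linked to $t'=\sum\pm t_i$, which has the same Peirce spaces as $t$.

Suppose $s\ne u$, and choose a nonzero linked $p\le u-s$. We have three vanishing statements.

- $M(p,u-p)=0$, by (9).
- $M(p,e-t)=0$, by maximality and Lemma 3.1.
- $M(p,t)=0$. Indeed, Lemma 3.2(a) for the trangle linking $t'$ to $s$ shows that $Y$ maps $M(p,t')$ injectively into $M(p,s)$, which is zero by (9).

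Thus $M(p,f-p)=0$, so $M_1(p)\subseteq M_0(f-p)$. For a trangle $(p,w,q)$ we obtain
$$q=Q(w)p\in M_0(f-p)\cap M_0(p)=M_0(f)=0.$$
This contradicts $p\ne0$. ∎

**Proof of Theorem C.** If $M$ has a rank-one quotient, compose the quotient map with a discontinuous additive real functional. The result is a discontinuous additive orthogonality preserver.

Now suppose $M$ has no rank-one quotient. Then $M=M'$ by Proposition 3.4(b). Let $T$ be an additive orthogonality preserver, and put $\nu(x)=\|Tx\|$.

Call a closed real subspace *good* if $T$ is bounded and real-linear on it. By additivity, it is enough that $\nu$ be bounded near $0$ in that subspace. We use the following criterion.

(∗) *Let $\sigma$ be an involutive automorphism of a closed real subtriple $B$, fixing a tripotent $p$. Suppose $Z=\{y\in B:\sigma y=-y\}$ lies in $M_1(p)$ or in $A^-(p)$. If $\nu(e^{\delta(y,p)}p)$ is bounded for $y\in Z$, then $Z$ is good.*

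To see this, note that $\sigma$ anticommutes with $\delta(y,p)$ on $B$. So
$$y\mapsto\tfrac12\big(e^{\delta(y,p)}p-e^{-\delta(y,p)}p\big)$$
maps $Z$ into $Z$. Its derivative at $0$ is a nonzero multiple of the identity. Its range therefore contains a neighbourhood of $0$ in $Z$, and $\nu$ is bounded on that range.

*Step 1. $M(p,q)$ is good for all tripotents $p\perp q$.*

Apply (∗) with $B=A(p\pm q)$ and $\sigma=\sigma_p$. Here $Z=\{y\in M(p,q):\bar y=\pm y\}$, and $\delta(y,p)(p\pm q)=0$ for $y\in Z$. Hence $e^{\delta(y,p)}p\le p\pm q$, and so $\nu(e^{\delta(y,p)}p)\le\nu(p\pm q)$. The two spaces $Z$ are complementary in $M(p,q)$.

*Step 2. For a trangle $(p,v,q)$, the space $A(p)$ is good and $\nu(p)=\nu(q)$.*

Put $p_\pm=(p+q\pm v)/2$. On $A(p+q)$, the map $Q(v)$ is an involution whose $-1$ eigenspace lies in $M(p_+,p_-)$. For $a\in A(p)$ we have $Q(v)a\perp a$. Hence $\nu(a)\le\nu(a-Q(v)a)$, and Step 1 shows that $A(p)$ is good. The same holds for $A(q)$.

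So $T$ is real-linear on the real span of $p,v,q$, which is admissible. Writing $T=h\pi$ there by Theorem A, we get $Tq=\{\pi v,Tp,\pi v\}$. Thus $\nu(q)\le\nu(p)$, and equality follows by symmetry.

*Step 3. For a trangle $(p,v,q)$, the spaces $A^-(p)$ and $M_1(p)\cap M_0(q)$ are good.*

Apply (∗) to $(B,\sigma)=(M_2(p),Q(p))$ and to $(B,\sigma)=(M_0(q),\sigma_p)$. In both cases $e^{\delta(y,p)}$ fixes $q$. So $e^{\delta(y,p)}p$ is linked to $q$, and its $\nu$-value is $\nu(q)$ by Step 2.

Steps 1–3 show that $M_2(p)\oplus M_1(p)$ is good for every linked $p$. Let $f=p_1+p_2+p_3$ be the complete tripotent from Lemma 6.1. The decomposition
$$x=\sum_{i=1}^3L(p_i,p_i)L(f,f)^{-1}x$$
shows that $M$ is good.

Finally, a homomorphism into a rank-one real triple kills each $p_i$, hence all of $M$ by the same decomposition. So $M$ is admissible over $\mathbb R$, and Theorem A applies. ∎

## 7. Proof of Corollary D

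Two orthogonal partial isometries of equal rank are linked. A maximal partial isometry in $B(H,K)$ has rank at least two, so it is a finite orthogonal sum of linked tripotents. In finite rank use rank-one pieces, and in infinite rank use two halves. As at the end of Section 6, $B(H,K)$ therefore has no rank-one quotient. Theorem C gives the first assertion.

Now let $T$ be $\mathbb K$-linear and weak\* continuous. Rescale so that $\|T\|\le1$. Take $\pi_B$ and $\pi$ from Proposition 5.1, restricted to the compact operators.

We use the computation of the universal enveloping ternary ring of $M_{m,n}(\mathbb C)$ for $m,n\ge2$ [BW, BFT]. It says that a triple homomorphism $\pi$ from $M_{m,n}(\mathbb C)$ into Hilbert space operators is a sum $\psi_1+\psi_2$ of linear maps with orthogonal ranges, where $\psi_1$ preserves the product $ab^*c$ and $\psi_2$ reverses it. Necessarily
$$\psi_1(E_{il})=\pi(E_{ij})\pi(E_{kj})^*\pi(E_{kl})\qquad(k\ne i).\tag{10}$$
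Formula (10) shows that the decomposition passes to the real case by complexification. It also shows that the decompositions on different finite matrix corners agree. Hence the decomposition extends to our $\pi$ on the compact operators.

Nondegenerate representations of the compact operators are multiples of the identity representation. Therefore
$$\psi_1(x)=U_1(x\otimes1)W_1^*,\qquad\psi_2(x)=U_2(x^t\otimes1)W_2^*,$$
where $U=(U_1\ U_2)$ and $W=(W_1\ W_2)$ are isometries.

Let $P(B)$ and $P'(B)$ be the projections onto the closed spans of the ranges of all $\pi_B(x)$ and all $\pi_B(x)^*$, respectively. By Proposition 5.1(a) they are finitely additive in $B$, and
$$\pi_B(x)=P(B)\pi(x)=\pi(x)P'(B).$$
Integrating $\iota$ gives positive operators $A,A'$ with $Tx=A\pi(x)=\pi(x)A'$.

By (10), $A\psi_i(x)=\psi_i(x)A'$ for $i=1,2$. So $A$ commutes with every $\psi_i(x)\psi_i(y)^*$. It follows that $AU_i=U_i(1\otimes\Lambda_i)$ for positive operators $\Lambda_i$. Discarding their kernels gives the stated formula for compact $x$, and weak\* continuity gives it for all $x$. ∎

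## References

[B1] M. Burgos, F. J. Fernández-Polo, J. J. Garcés, J. Martínez Moreno, A. M. Peralta, Orthogonality preservers in C\*-algebras, JB\*-algebras and JB\*-triples, *J. Math. Anal. Appl.* 348 (2008).

[B2] M. Burgos, F. J. Fernández-Polo, J. J. Garcés, A. M. Peralta, Orthogonality preservers revisited, *Asian-Eur. J. Math.* 2 (2009).

[BFT] L. J. Bunce, B. Feely, R. M. Timoney, Operator space structure of JC\*-triples and TROs, I, arXiv:1007.1085.

[BGP] M. Burgos, J. J. Garcés, A. M. Peralta, Automatic continuity of biorthogonality preservers between weakly compact JB\*-triples and atomic JBW\*-triples, *Studia Math.* 204 (2011).

[BV] F. Bombal, I. Villanueva, Multilinear operators on spaces of continuous functions, *Funct. Approx. Comment. Math.* 26 (1998).

[BW] D. Bohle, W. Werner, The universal enveloping TRO of a JB\*-triple system, arXiv:1005.3197.

[Ch] C.-H. Chu, *Jordan Structures in Geometry and Analysis*, Cambridge University Press, 2012.

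[CIL] C.-H. Chu, B. Iochum, G. Loupias, Grothendieck's theorem and factorization of operators in Jordan triples, *Math. Ann.* 284 (1989).

[CP] D. Cabezas, A. M. Peralta, Linear orthogonality preservers between function spaces associated with commutative JB\*-triples, *Linear Multilinear Algebra* (2023).

[EP] A. Ben Ali Essaleh, A. M. Peralta, A linear preserver problem on maps which are triple derivable at orthogonal pairs, arXiv:2009.10336.

[FHKX] K. Fang, J. Huang, K. Kudaybergenov, R. Xu, Disjointness-preserving mappings on Calkin operator spaces and positive isometries, arXiv:2607.26563.

[Go] S. Goldstein, Stationarity of operator algebras, *J. Funct. Anal.* 118 (1993).

[GP1] J. J. Garcés, A. M. Peralta, Orthogonal forms and orthogonality preservers on real function algebras, arXiv:1309.3839.

[GP2] J. J. Garcés, A. M. Peralta, One-parameter groups of orthogonality preservers on JB\*-algebras, arXiv:2010.08129.

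[HS] H. Hanche-Olsen, E. Størmer, *Jordan Operator Algebras*, Pitman, 1984.

[IKR] J. M. Isidro, W. Kaup, Á. Rodríguez-Palacios, On real forms of JB\*-triples, *Manuscripta Math.* 86 (1995).

[LTWW] C.-K. Li, M.-C. Tsai, Y.-S. Wang, N.-C. Wong, Nonsurjective maps between rectangular matrix spaces preserving disjointness, triple products, or norms, arXiv:1903.03456.

[MP] J. Martínez, A. M. Peralta, Separate weak\*-continuity of the triple product in dual real JB\*-triples, *Math. Z.* 234 (2000).

[Ne] E. Neher, *Jordan Triple Systems by the Grid Approach*, Lecture Notes in Mathematics 1280, Springer, 1987.

[Wo] M. Wolff, Disjointness preserving operators on C\*-algebras, *Arch. Math.* 62 (1994).

[WZ] W. Winter, J. Zacharias, Completely positive maps of order zero, *Münster J. Math.* 2 (2009).
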